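\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}
\title{Stable Pseudolocalized Solitary Waves That Obey Newton's Law of Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local scalar field equation in three dimensions, with Euler--Bernoulli linear part, is shown to have smooth, static, orbitally stable solitary waves with $1/r$ tails. Outside an arbitrarily small ball their profile is exactly that of Christov's quasi-particles (QPs). The inverse-square force, which he derived for two QPs by variational approximation, is proved here for the nonlinear evolution of any number of them. Like QPs attract. For open sets of initial data, QPs at distances of order $\ep^{-2}$ follow any prescribed collision-free orbit of the corresponding Newtonian $N$-body problem, including Kepler ellipses. For well-prepared data the relative error is $O(\ep^2)$ over a fixed number of revolutions, and it remains small for a number of order $\log(1/\ep)$. A slow, distant QP and anti-QP stay apart for all time. With a multicomponent field, Newtonian gravity with arbitrary masses is obtained.
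\end{abstract}
\end{frontmatter}

\section{Introduction}

Skyrme \cite{Skyrme} proposed that particles be identified with solitary waves of a nonlinear field. In such a theory the law of force has to be deduced from the field equation. The usual tool is the variational approximation (VA), which inserts a superposition of solitary waves into the Lagrangian and treats their centers as generalized coordinates. Exponentially localized waves give exponentially small forces. A force of gravitational type calls for three dimensions and a $1/r$ tail.

Christov \cite{Christov} studied waves with such a tail and named them \emph{pseudolocalized}: the profile is not square integrable, but its gradient and Laplacian are. He applied the VA to the Euler--Bernoulli equation, using the profile
\begin{equation}\label{Phi}
\Phi(r)=\frac{1-e^{-r}}{r},\qquad r=|x|,
\end{equation}
where the dispersion length has been scaled to one. For two quasi-particles (QPs) on a line he found the pseudomass $2\pi/3$ and a potential that behaves like $4\pi/d$ at large distance $d$. He interpreted the resulting force as gravitation, and suggested that some scalar field model has QPs that interact like real particles.

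Three points remained open. The profile $\Phi$ solves the linear equation only with a point source, and stability was not examined. No estimate connected the VA with solutions of a field equation. Finally, the potential in \cite{Christov} is positive and decreasing, so it makes like QPs repel, although the force is described there as attractive.

Long-range forces between solitons have been computed formally in other models, for instance for Q-balls with a scalar charge \cite{LR}. Rigorous effective dynamics is known for vortices \cite{Jerrard,GS}, for monopoles in the geodesic regime \cite{Stuart}, and for kinks \cite{JL}. For inverse-square forces the closest results known to us are the following.
\begin{itemize}
\item Kunze and Spohn \cite{KS} derived Coulomb--Darwin dynamics for rigid charges coupled to the Maxwell field. There the particles are part of the model.
\item Krieger, Martel and Rapha\"el \cite{KMR} and Wu \cite{Wu} constructed multi-solitons of the Hartree equation along expanding Newtonian orbits. That equation is nonlocal and already contains Newton's kernel.
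\item Kadar \cite{Kadar} treated local scalar wave equations in three dimensions. He constructed solutions, global in forward time, in which solitons with $1/r$ tails separate at constant speeds with logarithmic Newtonian corrections. These solitons are unstable, the solutions are specially selected, and bound orbits are not covered.
\end{itemize}

The purpose of this paper is to settle the three points above in a local model with Christov's linear part and a different nonlinearity. Theorem~\ref{T1} gives stable QPs that equal $\Phi$ outside a small core. Theorem~\ref{T2}, the main result, proves Newton's law for any number of them, in any collision-free motion. Theorem~\ref{T3} gives conclusions valid for all time, and Corollary~\ref{C1} treats arbitrary masses. To our knowledge, this is the first proof that the solitons of a local scalar field in three dimensions follow Newtonian gravitational orbits, bound ones included, for open sets of data.

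\section{A Plate with Variable Tension as a Model of a Field}

The nonlinear equation proposed in \cite{Christov} is $u_{tt}=\Delta u-(\Delta u)^3-\Delta^2u$. Multiplication by $-\Delta u_t$ shows that its energy is
\[
\int\Big[\tfrac12|\nabla u_t|^2+\tfrac12(\Delta u)^2-\tfrac14(\Delta u)^4+\tfrac12|\nabla\Delta u|^2\Big]\rd x .
\]
The static part involves only the curvature $\Delta u$, which decays exponentially for the solitary wave. On a superposition of such waves it therefore contains no $1/d$ term.

We keep instead the quadratic Lagrangian used for the VA in \cite{Christov}, and add a tension and a potential that depend on the elevation. Let $b,W\in C_c^\infty(\R\setminus\{0\})$, and put
\[
E(u)=\tfrac12\|u\|_X^2+P(u),\qquad
\|u\|_X^2=\int\big[|\nabla u|^2+(\Delta u)^2\big]\rd x,\qquad
P(u)=\int\big[\tfrac12b(u)|\nabla u|^2+W(u)\big]\rd x .
\]
The Lagrangian $\frac12\|u_t\|^2-E(u)$ gives the field equation
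\begin{equation}\label{field}
u_{tt}+\cA u=\cN(u),\qquad \cA=\Delta^2-\Delta,\qquad
\cN(u)=b(u)\Delta u+\tfrac12b'(u)|\nabla u|^2-W'(u).
\end{equation}
Here $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ refer to $L^2(\R^3)$. The natural space of pseudolocalized functions is $X=\{u\in L^6:\nabla u\in H^1\}$.

Functions in $X$ are continuous, bounded and vanish at infinity, and their gradients lie in $L^2\cap L^6$. Hence $P$ is smooth on $X$, $P'=-\cN$, and $\cN:X\to L^2$ is Lipschitz on bounded sets. By Duhamel's formula, Eq.~\eqref{field} has unique solutions $(u,u_t)\in C(X\times L^2)$, which continue as long as they stay bounded. They conserve $\cE=\frac12\|u_t\|^2+E(u)$.

By a \emph{stable QP} we mean a smooth radial static solution $Q\in X\setminus\{0\}$ whose second variation $E''(Q)$ is nonnegative and vanishes only on the span of $\partial_1Q,\partial_2Q,\partial_3Q$. Its source, charge and pseudomass are
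\[
\rho=\cN(Q)\in C_c^\infty(\R^3),\qquad q=\int\rho\rd x,\qquad m=\tfrac13\|\nabla Q\|^2 .
\]
The charge is the ``pseudovolume'' of \cite{Christov}. Since $\cA\Phi=4\pi\delta_0$, we have $4\pi Q=\Phi*\rho$. Newton's shell theorem then gives
\begin{equation}\label{tail}
Q=\frac{q}{4\pi r}+O(e^{-r})\quad(r\to\infty),\qquad |\nabla^nQ|\le C_n(1+r)^{-1-n},
\end{equation}
and the first relation may be differentiated.

\section{Stable versus Unstable Pseudolocalized Solutions}

For a radial static solution $Q$, the second variation is
\[
E''(Q)[\phi,\phi]=\int\big[(\Delta\phi)^2+\tau|\nabla\phi|^2+V\phi^2\big]\rd x,\qquad \tau=1+b(Q),
\]
where $V=W''(Q)+\frac12b''(Q)|\nabla Q|^2-\nabla\cdot(b'(Q)\nabla Q)$ is radial. The form splits over spherical harmonics. For $\phi=f(r)Y$, with $Y$ normalized and of degree $l$, denote it by $B_l(f)$. With $\lambda=l(l+1)$, \ref{app} gives
\begin{equation}\label{modes}
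B_l(f)=B_1(f)+(\lambda-2)\int_0^\infty\Big[\tau f^2+2f'^2+\lambda\frac{f^2}{r^2}\Big]\rd r .
\end{equation}

Translation invariance gives $B_1(Q')=0$, so $B_0(Q')=-2\int(\tau Q'^2+2Q''^2)\rd r$. Consequently \emph{no stable QP exists unless the tension is negative somewhere}. This sharpens Derrick's obstruction \cite{Derrick} in our setting; the test function $Q'$ is familiar from second-order equations \cite{CC}.

The construction below is suggested by the Hardy--Rellich inequality. In $\R^3$ the best constant in $\int(\Delta\phi)^2\ge c\int|\nabla\phi|^2/r^2$ is $25/36$, and it is determined by $l=1$ \cite{GM}. A tension close to $-1/r^2$ can therefore make the translation modes the softest ones.

\begin{theorem}\label{T1}
For each $\delta\in(0,1)$ there are even functions $b,W\in C_c^\infty(\R)$, vanishing for $|u|\le1-\delta$, such that Eq.~\eqref{field} has a positive, decreasing stable QP with
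\[
Q=\Phi\ \text{ for } r\ge\delta,\qquad q=4\pi,\qquad m=\frac{2\pi}{3}+O(\delta^3).
\]
Its negative, the anti-QP, is also a stable QP.
\end{theorem}

\begin{proof}
Write $D=r\,\partial_r$ and $\Delta_1=r^{-2}(D+2)(D-1)$, the Laplacian in the sector $l=1$.

\emph{Profile.} The logarithmic slope of $-\Phi'$ is
\[
\gamma_\Phi=\sigma-2=-\tfrac23r+O(r^2),\qquad \sigma(r)=\frac{r^2}{e^r-1-r}.
\]
Fix $M$ large and $r_1$ small, and put $r_0=e^{-M}r_1$, $r_2=30r_1\le\delta$ and $\nu=M^{-1}+r_1$. Let $\theta=\theta_0(M^{-1}\log(r/r_1))$, where $\theta_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
\[
\gamma=\theta+(1-\theta)\gamma_\Phi,\qquad Dg=\gamma g,\qquad g=-\Phi'\text{ for }r\ge r_1,\qquad Q(r)=\int_r^\infty g .
\]
Then $g>0$, and $g$ is a multiple of $r$ for $r\le r_0$. Thus $Q$ is smooth, quadratic near the origin, and equal to $\Phi$ for $r\ge r_1$. It follows that $q=4\pi$. On $(0,r_1]$ we have $\gamma\ge-r$, so $g$ is bounded uniformly in the parameters. Since $\|\nabla\Phi\|^2=2\pi$, the formula for $m$ follows.

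\emph{Nonlinearity.} Choose a smooth function $a(r)\in[0,1]$ as follows.
\begin{itemize}
\item On $(0,r_0]$, $a/r^2$ is nonincreasing, and constant near $0$.
\item On $[r_0,r_1]$, $a=1$.
\item On $[r_1,\infty)$, $a=\chi^2$, where $|D\chi|\le\frac12$ and $\chi=0$ for $r\ge r_2$. This is possible because $\log30>2$.
\end{itemize}
As $Q$ is strictly decreasing, the relations
\[
b(Q)=-a/r^2,\qquad W'(Q)=-\cA Q+b(Q)\Delta Q+\tfrac12b'(Q)|\nabla Q|^2,\qquad W(0)=0
\]
define $b$ and $W$ on $[0,Q(0)]$. Both vanish up to $\Phi(r_2)\ge1-\delta$, and $b,W'$ are constant near $Q(0)$. Extend them to even, smooth, compactly supported functions. Then $Q$ is a static solution, and $\tau=1-a/r^2$.

\emph{Lower bound for $V$.} The function $g$ solves the linearized equation in the sector $l=1$. Solving that equation for $V$ gives
\[
r^4V=-r^4\,\frac{\Delta_1^2g-\Delta_1g}{g}+a\,(2+\gamma-\gamma^2-D\gamma)-\gamma\,Da .
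\]
On $(0,r_0]$ we have $\gamma=1$ and $\Delta_1g=0$, so $r^4V=2a-Da\ge0$.

On $[r_0,r_1]$ we have $\gamma=\theta+O(\nu)$ and $D^n\gamma=O(\nu)$ for $n=1,2,3$. Use $\Delta_1^2=r^{-4}D(D-3)(D+2)(D-1)$ and put $h=\theta(1-\theta)\in[0,\frac14]$. Then
\[
r^4V=-h(6+h)+2+h+O(\nu)\ge\tfrac{11}{16}-O(\nu)>0 .
\]

On $[r_1,r_2]$ the first term of $r^4V$ vanishes, $|\gamma|\le r$, and the bracket is at least $1$. Hence
\[
r^4V\ge\chi^2-2|\gamma\chi D\chi|\ge-\gamma^2(D\chi)^2\ge-r^2/4 .
\]
Beyond $r_2$, $V=0$. Altogether, $V\ge-1/(4r^2)$.

\emph{The sector $l=0$.} By Eq.~\eqref{A1}, $a\le1$ and Hardy's inequality,
\[
B_0(f)\ge\int(2-a)f'^2\rd r+\int\big(r^2f'^2-\tfrac14f^2\big)\rd r\ge\int f'^2\rd r .
\]

\emph{The sector $l=1$.} For $f=g\omega\in C_c^\infty(0,\infty)$, \ref{app} gives
\begin{equation}\label{picone}
B_1(f)\ge\int c(r)\,g^2\omega'^2\rd r,\qquad
c=2+2\gamma-2r^2\frac{\Delta_1g}{g}+r^2\tau=6-2\gamma^2-2D\gamma+r^2-a .
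\end{equation}
For $r\le r_1$ we have $c\ge3-O(\nu)$. For $r\ge r_1$ we have $-r^2\Delta_1g/g=(1+r)\sigma$, so $c\ge4\sigma+r^2-3$. This is positive for $r\ge2$. It is also positive for $r\le2$, because $\sigma$ decreases and $4\sigma(2)=16/(e^2-3)>3$. Thus $c>0$ everywhere.

\emph{The sectors $l\ge2$.} Eq.~\eqref{modes} and $\tau\ge-r^{-2}$ give $B_l(f)\ge(\lambda-2)(\lambda-1)\int f^2r^{-2}\rd r$.

In each sector $l\ge1$, profiles in $C_c^\infty(0,\infty)$ are dense. Indeed, cutting off a smooth function that vanishes at $0$ on a ball of radius $\varrho$ changes it by $O(\varrho^{1/2})$ in $X$. The lower bounds therefore extend to $X$ by Fatou's lemma. They show that $E''(Q)\ge0$, with equality only for $l=1$ and $f$ proportional to $g$.
\end{proof}

No fine tuning is involved. The form $E''(Q)$ is a compact perturbation of $\|\cdot\|_X^2$, so it is invertible on radial functions. The implicit function theorem continues $Q$ under $C^3$-small changes of $b,W$ supported in a fixed compact subset of $\R\setminus\{0\}$. Zero is an isolated triple eigenvalue and the three translation modes persist, so stability persists too.

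\section{Coarse-Grain Description of the Field of $N$ QPs}\label{cgd}

Let $Q^1,\dots,Q^N$ be any stable QPs of Eq.~\eqref{field}, repetitions allowed, with charges $q_j$ and pseudomasses $m_j$. For centers $z=(z_1,\dots,z_N)$ put
\[
Q_j=Q^j(\cdot-z_j),\quad \rho_j=\cA Q_j,\quad U=\sum_jQ_j,\quad d=\min_{j\ne k}|z_j-z_k|,\quad E_0=\sum_jE(Q^j).
\]
If $d$ is large and $u$ is close to such a sum in $X$, we fix the centers by requiring
\begin{equation}\label{orth}
u=U+w,\qquad \ip{w}{\nabla\rho_j}=0\quad(j=1,\dots,N).
\end{equation}
The Jacobian of these conditions in $z$ is $\ip{\partial_lQ_k}{\partial_iQ_j}_X+O(\|w\|_X)$, which is close to a fixed positive diagonal matrix. By the implicit function theorem, $z$ exists and is locally unique. Both $\|w\|_X$ and the shift of the centers are bounded by a constant times the original distance.

Along a solution, the decomposition persists while $\|w\|_X$ and $1/d$ are small. Since $\rho_j\in C_c^\infty$, we may differentiate Eq.~\eqref{orth} in time. This gives $z\in C^1$ and $|\dot z|\le C\|u_t\|$.

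Fix a radius $R$ so large that, in this regime, $b(u)$, $W(u)$ and $\cN(u)$ are supported inside the balls $\Omega_j=\{|x-z_j|<R\}$. On $\Omega_j$ we have $u=Q_j+h_j+w$, where $h_j=\sum_{k\ne j}Q_k$ is $O(1/d)$ in $C^2(\Omega_j)$.

\subsection{Potential of interaction}

Define
\[
\cV(z)=-\sum_{j<k}\frac{q_jq_k}{4\pi|z_j-z_k|},\qquad F_j=-\nabla_{z_j}\cV .
\]
By Eq.~\eqref{tail} and the shell theorem,
\begin{equation}\label{pair}
\sum_{j<k}\ip{Q_j}{Q_k}_X=-\cV(z)+O(e^{-d}),\qquad
\ip{\rho_j}{\nabla h_j}=F_j(z)+O(e^{-d}).
\end{equation}

\begin{lemma}\label{L1}
If Eq.~\eqref{orth} holds and $\|w\|_X$, $1/d$ are small, then
\[
E(u)=E_0+\cV(z)+\tfrac12\cB(w)+O\big(d^{-2}+d^{-1}\|w\|_X+\|w\|_X^3\big).
\]
Here $\cB(w)=\|w\|_X^2+\sum_jP''(Q_j)[w,w]$ satisfies $c\|w\|_X^2\le\cB(w)\le C\|w\|_X^2$.
\end{lemma}

\begin{proof}
The quadratic part of the energy is
\[
\tfrac12\|u\|_X^2=\tfrac12\sum_j\|Q_j\|_X^2+\sum_{j<k}\ip{Q_j}{Q_k}_X+\sum_j\ip{\rho_j}{w}+\tfrac12\|w\|_X^2 .
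\]
Taylor's formula in $H^2(\Omega_j)$ gives, up to the stated error,
\[
P(u)=\sum_j\Big(P(Q_j)-\ip{\rho_j}{h_j+w}+\tfrac12P''(Q_j)[w,w]\Big).
\]
Since $\sum_j\ip{\rho_j}{h_j}=2\sum_{j<k}\ip{Q_j}{Q_k}_X$, the expansion follows from Eq.~\eqref{pair}.

Suppose the lower bound for $\cB$ fails. Then there are $w_n$ satisfying Eq.~\eqref{orth} with $\|w_n\|_X=1$, $d_n\to\infty$ and $\limsup\cB(w_n)\le0$. Along a subsequence, $w_n(\cdot+z_{j,n})$ converges weakly to some $\phi_j$, which is $X$-orthogonal to $\nabla Q^j$. Expanding $\|w_n-\sum_j\phi_j(\cdot-z_{j,n})\|_X^2\ge0$ gives $\sum_j\|\phi_j\|_X^2\le1$. By Rellich's theorem,
\[
\cB(w_n)\to\Big(1-\sum_j\|\phi_j\|_X^2\Big)+\sum_jE''(Q^j)[\phi_j,\phi_j].
\]
Both terms are nonnegative, so both vanish. The second forces every $\phi_j=0$, which contradicts the vanishing of the first.
\end{proof}

The quadratic cross term is the positive potential of \cite{Christov}. The nonlinear cores contribute $-2$ times this term, and so turn repulsion into attraction.

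\subsection{Pseudomass and crossmass}

Define velocities $v_j$ and a remainder $\eta$ by
\[
v_j=-m_j^{-1}\ip{u_t}{\nabla Q_j},\qquad u_t=-\sum_jv_j\cdot\nabla Q_j+\eta .
\]
We have $\ip{\partial_iQ_j}{\partial_lQ_j}=m_j\delta_{il}$. The crossmasses obey $\int|\nabla Q_j||\nabla Q_k|\le C/d$ for $j\ne k$. Hence $\ip{\eta}{\nabla Q_j}=O(|v|/d)$, and
\begin{equation}\label{kin}
\|u_t\|^2=\sum_jm_j|v_j|^2+\|\eta\|^2+O(|v|^2/d).
\end{equation}

\subsection{Total force}

Fix $\ell,K>0$. For small $\ep$, consider a time interval on which
\begin{equation}\label{regime}
d\ge\tfrac12\ell\ep^{-2},\qquad |v_j|\le K\ep,\qquad y:=\|w\|_X+\|\eta\|+\ep^2\le\ep .
\end{equation}
Implied constants may now depend on $\ell$ and $K$. Note that $\|u_t\|+|\dot z|=O(\ep)$ and $\ep^2\le y$.

Let $\chi_j=\chi_0(\ep^2(x-z_j)/\ell)$, where $\chi_0$ is smooth, equal to $1$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$. Define corrected centers and momenta by
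\[
\zeta_j=z_j-m_j^{-1}\ip{w}{\chi_j\nabla Q_j},\qquad
p_j=-\ip{u_t}{\nabla Q_j+\chi_j\nabla w}.
\]
Localized momenta of this kind are used for kinks in \cite{JL}, where earlier references are given. The correction of the centers is needed here because $\nabla Q\notin L^{6/5}$, so that $w$ cannot be required to be $L^2$-orthogonal to $\nabla Q_j$.

\begin{lemma}\label{L2}
Under the conditions \eqref{regime},
\begin{gather}
\zeta_j=z_j+O(\ep^{-1}y),\qquad p_j=m_jv_j+O(\ep y),\label{close}\\
\dot\zeta_j=p_j/m_j+O(\ep y),\qquad \dot p_j=F_j(\zeta)+O(\ep^2y^2).\label{ode}
\end{gather}
\end{lemma}

\begin{proof}
Eq.~\eqref{tail} gives
\[
\|\chi_j\nabla Q_j\|_{L^{6/5}}=O(\ep^{-1}),\quad \|(1-\chi_j)\nabla Q_j\|=O(\ep),\quad \|\partial_t(\chi_j\nabla Q_j)\|_{L^{6/5}}=O(\ep).
\]
The first bound, $\|w\|_{L^6}=O(y)$ and $\|u_t\|=O(\ep)$ prove Eq.~\eqref{close}.

\emph{Centers.} We have $w_t=u_t+\sum_k\dot z_k\cdot\nabla Q_k$, and
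\[
\ip{u_t}{\chi_j\nabla Q_j}=-m_jv_j+O(\ep\|\eta\|+\ep^3),\qquad
\sum_k\ip{\dot z_k\cdot\nabla Q_k}{\chi_j\nabla Q_j}=m_j\dot z_j+O(\ep^3).
\]
The term $\ip{w}{\partial_t(\chi_j\nabla Q_j)}$ is $O(\ep y)$. Thus $\dot z_j$ cancels in $\dot\zeta_j$, which leaves $v_j+O(\ep y)$.

\emph{Momenta.} Fix a component $i$, write $\chi=\chi_j$, and put
\[
\psi=\partial_iQ_j-\chi\,\partial_iU=(1-\chi)\partial_iQ_j-\chi\,\partial_ih_j .
\]
Then $p_{j,i}=-\ip{u_t}{\chi\partial_iu+\psi}$, and
\[
|\psi|\le C(\ep^{-2}+|x-z_j|)^{-2},\qquad |\psi_t|\le C\ep(\ep^{-2}+|x-z_j|)^{-3}.
\]
The balance of momentum, Eq.~\eqref{A3}, gives
\begin{equation}\label{balance}
\dot p_{j,i}=-\int\chi_tu_t\partial_iu+\tfrac12\int\partial_i\chi\,u_t^2-\ip{u_t}{\psi_t}
+T(u,u)+\ip{u}{\psi}_X-\ip{\cN(u)}{\psi}.
\end{equation}
Here $T$ is a symmetric bilinear form on $X$ of norm $O(\ep^2)$, and $T(f,f)=\ip{f}{\chi\partial_if}_X$ for smooth $f$.

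On the support of $\nabla\chi$, the $L^2$ norms of $u_t$ and $\nabla u$ are $O(y)$ and $O(\ep)$, respectively. Also $\nabla\chi=O(\ep^2)$ and $\chi_t=O(\ep^3)$. So the first two terms are $O(\ep^4y+\ep^2y^2)$. The third is $O(\ep^4y+\ep^6)$, because $\|\psi_t\|=O(\ep^4)$ and $\int|\nabla Q_k||\psi_t|=O(\ep^5)$.

In the other terms insert $u=U+w$. Since $\chi\cA U=\rho_j$, the part of $T(u,u)+\ip{u}{\psi}_X$ that is linear in $w$ vanishes identically:
\[
2T(U,w)+\ip{w}{\psi}_X=\ip{\cA U}{\chi\partial_iw}+\ip{w}{\chi\partial_iU+\psi}_X
=\ip{\rho_j}{\partial_iw}+\ip{w}{\partial_i\rho_j}=0 .
\]
The last three terms of Eq.~\eqref{balance} therefore equal
\[
T(U,U)+T(w,w)-\ip{\cN(u)-\cA U}{\psi}.
\]
By parity and Eq.~\eqref{pair}, $T(U,U)=\ip{\rho_j}{\partial_ih_j}=F_{j,i}(z)+O(e^{-d})$. Next, $T(w,w)=O(\ep^2y^2)$. The function $\cN(u)-\cA U$ is supported in the balls $\Omega_k$ and has $L^2$ norm $O(y)$, so the last term is $O(\ep^4y)$. Finally, $F_j(z)-F_j(\zeta)=O(\ep^5y)$. All these errors are $O(\ep^2y^2)$, since $\ep^2\le y$.
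\end{proof}

\section{Law of Motion for $N$ Interacting QPs}

The force is of order $\ep^4$, while its error in Eq.~\eqref{ode} is $O(\ep^2y^2)$. It remains to prove that $y\ll\ep$ for times of order $\ep^{-3}$. We do so by comparing the energy of the field with that of the particles, as is done for vortices in \cite{Jerrard,GS}. No dispersive decay is needed.

\begin{theorem}\label{T2}
Let $Q^1,\dots,Q^N$ be stable QPs of Eq.~\eqref{field}. Let $\xi(s)$, $0\le s<S\le\infty$, solve
\begin{equation}\label{newton}
m_j\xi_j''=\sum_{k\ne j}\frac{q_jq_k}{4\pi}\,\frac{\xi_k-\xi_j}{|\xi_k-\xi_j|^3},
\end{equation}
with all mutual distances at least $\ell>0$. There is a constant $C$ with the following property. Let $0<\ep\le\alpha$, put $Q_j^0=Q^j(\cdot-\ep^{-2}\xi_j(0))$, and take any data
\[
u(0)=\sum_jQ_j^0+w_0,\qquad u_t(0)=-\ep\sum_j\xi_j'(0)\cdot\nabla Q_j^0+\eta_0,\qquad
\|w_0\|_X+\|\eta_0\|\le\alpha\ep .
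\]
Put $\mu=\ep^{-1}\max_j|\ip{\eta_0}{\nabla Q_j^0}|$, so that $\mu=O(\alpha)$. As long as $s=\ep^3t$ satisfies $0\le s<S$ and $Ce^{Cs}\alpha\le1$, the solution exists, has the decomposition \eqref{orth}, and obeys
\begin{align}
\|w\|_X+\|\eta\|&\le Ce^{Cs}\alpha\ep,\label{est1}\\
|\ep^2z_j(t)-\xi_j(s)|+|\ep^{-1}v_j(t)-\xi_j'(s)|&\le Ce^{Cs}(\alpha^2+\mu).\label{est2}
\end{align}
\end{theorem}

\begin{proof}
Taking $C$ large makes $\alpha$ and $\ep$ as small as needed. At $t=0$ the centers shift by $O(\alpha\ep)$. The definitions of $v_j$ and $\eta$ then give
\begin{equation}\label{init}
y(0)=O(\alpha\ep),\qquad \ep^2z_j(0)-\xi_j(0)=O(\alpha\ep^3),\qquad
\ep^{-1}v_j(0)-\xi_j'(0)=O(\alpha\ep+\mu).
\end{equation}
Consider the maximal interval, within the stated range of $s$, on which
\begin{equation}\label{boot}
y\le\ep,\qquad |\ep^2z_j-\xi_j|\le\ell/4,\qquad |\ep^{-1}v_j-\xi_j'|\le1 .
\end{equation}
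The velocities $\xi_j'$ are bounded, by conservation of energy for Eq.~\eqref{newton}. So the conditions \eqref{regime} hold there with a fixed $K$. The constants below do not depend on $C$.

Let $H=\sum_j|p_j|^2/(2m_j)+\cV(\zeta)$. Lemma~\ref{L1} and Eqs.~\eqref{kin} and \eqref{close} give
\[
\cE-E_0-H=\tfrac12\|\eta\|^2+\tfrac12\cB(w)+O(\ep^4+\ep^2y+y^3).
\]
Thus, for a large constant $C_0$ and small $\ep$, the quantity $\Lambda=\cE-E_0-H+C_0\ep^4$ lies between two positive multiples of $y^2$. Since $p_j=O(\ep)$ and $F_j=O(\ep^4)$, Eq.~\eqref{ode} gives
\[
\dot H=\sum_j\Big(\frac{p_j}{m_j}\cdot\dot p_j-F_j(\zeta)\cdot\dot\zeta_j\Big)=O(\ep^3y^2+\ep^5y)=O(\ep^3y^2).
\]
As $\cE$ is conserved, $|\dot\Lambda|\le C_1\ep^3\Lambda$. Gronwall's inequality yields
\begin{equation}\label{ybound}
y\le C_2e^{C_2s}\alpha\ep .
\end{equation}

Now put $Z_j=\ep^2\zeta_j$ and $\Pi_j=p_j/\ep$. In the time $s$, Eq.~\eqref{ode} reads
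\[
Z_j'=\Pi_j/m_j+O(y),\qquad \Pi_j'=F_j(Z)+O(\ep^{-2}y^2).
\]
By Eq.~\eqref{ybound} and $\ep\le\alpha$, both errors are $O(e^{2C_2s}\alpha^2)$. By Eqs.~\eqref{close} and \eqref{init}, the initial values differ from $(\xi_j,m_j\xi_j')$ by $O(\alpha^2+\mu)$. On the segment joining $Z$ to $\xi$ the mutual distances are at least $\ell/3$, so $F$ is uniformly Lipschitz there. Gronwall's inequality and Eq.~\eqref{close} give Eq.~\eqref{est2} with some constant $C_3$ in place of $C$.

Choose $C$ much larger than $C_2$ and $C_3$. While $Ce^{Cs}\alpha\le1$, these bounds improve each inequality in \eqref{boot} by a factor of two. They also keep the solution bounded in $X\times L^2$. Hence the maximal interval is the whole stated range.
\end{proof}

\section{Results and Discussion}

Take $N$ copies of the QP of Theorem~\ref{T1}. Then Eq.~\eqref{newton} is the equal-mass gravitational problem
\[
\xi_j''=\frac{4\pi}{m}\sum_{k\ne j}\frac{\xi_k-\xi_j}{|\xi_k-\xi_j|^3},\qquad \frac{4\pi}{m}=6+O(\delta^3).
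\]
Kepler ellipses, Lagrange's triangle and the figure-eight orbit \cite{CM} are therefore all traced by solutions of one scalar equation.

For the plain superposition, $w_0=\eta_0=0$, we may take $\alpha=\ep$ and $\mu=0$. Over any fixed number of revolutions the relative error is then $O(\ep^2)$, the order of the square of the speed. In the original units, the centers are located to within $O(1)$ on orbits of size $\ep^{-2}$. For a periodic orbit the relative error is still $O(\ep^{3/2})$ at $s=(2C)^{-1}\log(1/\ep)$.

Lemma~\ref{L1} also has consequences without any restriction on time. The second statement below makes precise the remark in \cite{Christov} that annihilation should be rare.

\begin{theorem}\label{T3}
Let $I=\|u_t\|^2+\|w\|_X^2+1/d$, with $1/d=0$ if $N=1$, and let $I(0)$ be sufficiently small.
\begin{enumerate}
\item[(i)] If $N=1$, then $I(t)\le CI(0)$ for all $t$. Thus a stable QP is orbitally stable.
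\item[(ii)] If $N=2$ and $q_1q_2<0$, the same bound holds. The two QPs keep their shapes and stay at distance at least $1/(CI(0))$ forever.
\item[(iii)] If $N=2$, $q_1q_2>0$ and $\cE<E_0$, the decomposition persists with $d\le C/(E_0-\cE)$, either forever or until $d$ falls to a fixed value $d_1$ independent of the data.
\end{enumerate}
\end{theorem}

\begin{proof}
While $\|w\|_X\le w_1$ and $d\ge d_1$, with $w_1$ small and $d_1$ large, Lemma~\ref{L1} gives
\[
\tfrac12\|u_t\|^2+c\|w\|_X^2+\cV(z)-Cd^{-2}\le\cE-E_0\le CI .
\]
In cases (i) and (ii) the left side is at least $c'I$, once $d_1$ is large. Conservation of $\cE$ and continuity prove the claim. In case (iii) we obtain $\frac12\|u_t\|^2+c\|w\|_X^2+E_0-\cE\le C/d$. For large $d_1$ this forces $\|w\|_X\le w_1/2$, and it gives the bound on $d$.
\end{proof}

Statement (iii) applies to the data of Theorem~\ref{T2} on a Kepler ellipse when $\alpha$ is small. Such a pair cannot break up without first undergoing a close encounter.

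For gravitation with unequal masses, the product of two charges must be proportional to the product of the masses. This can be arranged with several field components. Sections~\ref{cgd} and 5 use only the stability of the QPs and the following facts: $P$ is smooth, local and translation invariant, its density vanishes for small $|u|$, and $\cN:X\to L^2$ is Lipschitz on bounded sets. They apply without change to vector-valued $u$, with $q_j\cdot q_k$ in place of $q_jq_k$.

\begin{corollary}\label{C1}
Given any masses $m_1,\dots,m_N>0$, there are $G>0$ and a local equation $u_{tt}+\cA u=-P'(u)$ for $u\in\R^N$, with stable QPs of these masses, for which Theorem~\ref{T2} holds with $q_j\cdot q_k/(4\pi)=Gm_jm_k$ for all $j\neq k$.
\end{corollary}

\begin{proof}
Take $Q,b,W,m$ from Theorem~\ref{T1}, and put $A_j=(m_j/m)^{1/2}$. For small $\kappa>0$ there are linearly independent unit vectors $e_j$ with $e_j\cdot e_k=\kappa A_jA_k$ for $j\ne k$. Choose $\theta_j\in C_c^\infty(\R^N\setminus\{0\})$ equal to $1$ near the segment $A_je_j[\frac{1-\delta}{2},Q(0)]$ and vanishing near the rays through the other $e_k$. With $u_j=e_j\cdot u/A_j$, define
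\[
P(u)=\sum_jA_j^2\int\theta_j(u)\big[\tfrac12b(u_j)|\nabla u_j|^2+W(u_j)\big]\rd x .
\]
Near $Q^j=A_je_jQ$, the energy equals $A_j^2$ times the scalar energy of $u_j$, plus $\frac12\|u-A_ju_je_j\|_X^2$. So $Q^j$ is a stable QP with pseudomass $m_j$ and charge $4\pi A_je_j$. The claim follows with $G=4\pi\kappa/m^2$.
\end{proof}

\section{Conclusion}

A local scalar field can carry stable pseudolocalized QPs that move by Newton's law of attraction. Their pseudomass and the strength of their force agree with Christov's values as the core shrinks. The sign of the force is set by the nonlinear core, which the quadratic Lagrangian does not see.

The nonlinearity was constructed for this purpose, and the theorems do not concern the cubic shell equation of \cite{Christov}. Unlike the special expanding solutions of \cite{KMR,Wu,Kadar}, the orbits here are tracked only up to times of order $\ep^{-3}\log(1/\ep)$. Close collisions, and the slow loss of orbital energy to radiation over longer times, remain open.

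\appendix
\section{Integral Identities}\label{app}

\subsection{Spherical modes}

Let $\Delta_lf=f''+2f'/r-\lambda f/r^2$. Expanding the square and integrating by parts gives
\begin{equation}\label{A1}
\int_0^\infty(\Delta_lf)^2r^2\rd r=\int_0^\infty\Big[r^2f''^2+2(1+\lambda)f'^2+\lambda(\lambda-2)\frac{f^2}{r^2}\Big]\rd r .
\end{equation}
The boundary terms vanish for $f\in C_c^\infty(0,\infty)$, for $f=Q'$, and, when $l=0$, for smooth radial functions of compact support. The tension contributes $\int\tau(r^2f'^2+\lambda f^2)\rd r$ to $B_l$. Subtracting the case $\lambda=2$ gives Eq.~\eqref{modes}.

\subsection{The sector $l=1$}

The following computation is a fourth-order form of the classical Picone identity. Put $J=r^2g^2\omega'$ and $k=\Delta_1g/g$, so that $r^2k=\gamma^2+\gamma-2+D\gamma$. Then
\[
\Delta_1(g\omega)=kg\omega+\frac{J'}{r^2g},\qquad
\Delta_1(g\omega^2)=kg\omega^2+\frac{(2\omega J)'}{r^2g}.
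\]
Since $g$ solves the linearized equation, the bilinear form of $B_1$ vanishes on the pair $(g,g\omega^2)$. Subtracting this from $B_1(g\omega)$ leaves
\[
B_1(g\omega)=\int\Big[\frac{J'^2}{r^2g^2}+(\tau-2k)r^2g^2\omega'^2\Big]\rd r .
\]
One more integration by parts gives
\[
0\le\int\frac{(J'-J/r)^2}{r^2g^2}\rd r=\int\frac{J'^2}{r^2g^2}\rd r-\int(2+2\gamma)g^2\omega'^2\rd r .
\]
Together these prove Eq.~\eqref{picone}.

\subsection{Balance of momentum}

For smooth $f$, integration by parts shows that $\ip{f}{\chi\partial_if}_X$ equals
\[
T(f,f)=\int\Big[(\nabla\chi\cdot\nabla f)\,\partial_if-\tfrac12\partial_i\chi\big(|\nabla f|^2+(\Delta f)^2\big)
+\Delta f\,\big(\Delta\chi\,\partial_if+2\nabla\chi\cdot\nabla\partial_if\big)\Big]\rd x .
\]
For $\chi=\chi_j$, this extends to a form on $X$ of norm $O(\ep^2)$. Moreover,
\[
\cN(u)\partial_iu=\nabla\cdot\big(b(u)\,\partial_iu\,\nabla u\big)-\partial_i\big(\tfrac12b(u)|\nabla u|^2+W(u)\big).
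\]
Since $\chi$ is constant on each $\Omega_k$, it follows that $\int\chi\,\cN(u)\partial_iu=0$. Therefore
\begin{equation}\label{A3}
\frac{\mathrm d}{\mathrm dt}\int\chi u_t\partial_iu=\int\chi_tu_t\partial_iu-\tfrac12\int\partial_i\chi\,u_t^2-T(u,u).
\end{equation}
For finite-energy solutions, mollify Eq.~\eqref{field} in $x$, integrate the corresponding identity in time, and pass to the limit. This is allowed because $(u,u_t)\in C(X\times L^2)$ and $\cN(u)\in C(L^2)$. Testing Eq.~\eqref{field} with $\psi\in H^2$ gives the remaining terms of Eq.~\eqref{balance}.

\end{document}
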